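# A short proof that the heat kernel of a flat two-torus has four or six critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Long and Zhang recently classified the critical points of the heat kernel on every flat two-dimensional torus. We give a short proof of their full theorem. At a critical point that is not a half-period, or is degenerate, we write the normalized kernel as the sum of a function that is at least 1 and a squared modulus. Such a point is therefore a global minimum. Both terms come from the duplication formula for theta functions.

## 1. Introduction

Let $\Lambda=\mathbb Z+\mathbb Z\tau$, with $\operatorname{Im}\tau>0$, be viewed as a lattice in $\mathbb R^2$. The heat kernel of $E=\mathbb R^2/\Lambda$ is
$$p(x,t)=\frac1{4\pi t}\sum_{\omega\in\Lambda}e^{-|x+\omega|^2/4t}.$$
It is even, so the four *half-periods*, the points of $H=\frac12\Lambda/\Lambda$, are critical.

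**Theorem 1** (Chen–Long–Zhang [4, Theorem 1.1]). *For every $\tau$ and every $t>0$, the function $p(\cdot,t)$ has exactly four or six critical points on $E$.*

1. *The origin is the unique global maximum, and it is nondegenerate.*
2. *If there are four critical points, two nonzero half-periods are nondegenerate saddles. The third is the global minimum, and the Hessian there has a positive eigenvalue.*
3. *If there are six, the three nonzero half-periods are nondegenerate saddles, and the two critical points $\pm x_0\notin H$ are nondegenerate global minima. If moreover $0\le\operatorname{Re}\tau\le\frac12$ and $|\tau|\ge1$, then one of $\pm x_0$ equals $\nu+\mu\tau$ with $0<\mu,\nu<\frac12$ and $\mu+\nu>\frac12$.*

### Previous work

Baernstein [2] located the minimum on the hexagonal torus. Lin and Wang [7] proved that the Green function has three or five critical points. Luo and Wei [8, Conjecture 2.1(a)] conjectured the count "four or six" for $t=\operatorname{Im}\tau/4\pi$. Long, Wei and Zou treated rectangular, hexagonal and rhombic tori and posed the general problem; see [4, §1].

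To my knowledge, the only previous proof of Theorem 1 is that of [4]. It deforms the torus and considers a limit of counterexamples that minimizes a trace. This requires uniform asymptotic expansions, with up to four derivatives, as $\operatorname{Im}\tau\to\infty$ and as $t\to0$ [4, §3]. It also requires a perturbation analysis of degenerate critical points of every order [4, §4].

### What is new

Our proof works at a fixed $\tau$ and replaces all of that analysis by one inequality. Call a critical point of an even function on $E$ *exceptional* if it is not a half-period, or if it is a half-period with singular Hessian. At an exceptional critical point $x_0$ of $p(\cdot,t)$ we obtain a decomposition
$$\frac{p(x,t)}{p(x_0,t)}=W(x)+F(x),\qquad W\ge1,\quad F\ge0 .$$
The function $W$ is a positive combination of the four translates $p(x+h,t)$, $h\in H$. It is produced by Jensen's inequality (§3). The remainder $F$ is then a combination of the same translates with one positive and three negative coefficients, and it has a double zero at $x_0$. This forces $F$ to be a multiple of a squared modulus (§4).

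No result of [4] is assumed. We borrow from it the index count at the end of §5 and the reflection argument of §6, and give both in full. In §7 we also recover the second theorem of [4].

We quote four classical results:

- Poisson summation;
- Jacobi's triple product;
- the Poincaré–Hopf theorem, together with the fact that an isolated critical point which is a local minimum has index $1$ [1];
- the description of theta divisors on abelian surfaces, stated in the proof of Lemma 3.

## 2. Theta functions

Let $\Lambda^*$ be the dual lattice. For $s>0$ and $z\in\mathbb C^2=\mathbb R^2+i\mathbb R^2$, put
$$\theta_s(z)=\sum_{k\in\Lambda^*}e^{-4\pi^2s|k|^2+2\pi i\,k\cdot z},\qquad X_s(z)=\big(\theta_s(z+h)\big)_{h\in H}\in\mathbb C^4 .$$
The dot always denotes the bilinear product. By Poisson summation, $\theta_s(x)=\operatorname{area}(E)\,p(x,s)>0$ for real $x$, so we may study $\theta_t$ in place of $p(\cdot,t)$.

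The function $\theta_s$ is even and $\Lambda$-periodic, and $\theta_s(\bar z)=\overline{\theta_s(z)}$. Shifting the summation index gives
$$\theta_s(z+4\pi isk)=e^{4\pi^2s|k|^2-2\pi i\,k\cdot z}\,\theta_s(z),\qquad k\in\Lambda^*. \tag{1}$$

Our main tool is the classical *duplication formula*
$$X_s(z)\cdot X_s(a)=4\,\theta_{2s}(z+a)\,\theta_{2s}(z-a). \tag{2}$$
To prove it, expand the left side as a sum over $m,n\in\Lambda^*$. The sum over $h$ gives a factor $4$ if $m+n\in2\Lambda^*$, and $0$ otherwise. The surviving pairs are $(m,n)=(k+l,k-l)$ with $k,l\in\Lambda^*$, and $|m|^2+|n|^2=2|k|^2+2|l|^2$.

**Part 1 of Theorem 1.** On $\mathbb R^2$, the function $\theta_t$ is a sum of all the functions $\cos(2\pi k\cdot x)$, $k\in\Lambda^*$, with positive coefficients. Hence $\theta_t(x)<\theta_t(0)$ for $x\notin\Lambda$, and $D^2\theta_t(0)$ is negative definite.

**Rectangular tori.** With $q=e^{-4\pi^2s}$, the heat kernel of $\mathbb R/\mathbb Z$ is
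$$f_s(\xi)=\sum_{n\in\mathbb Z}q^{n^2}e^{2\pi in\xi}=\prod_{n\ge1}(1-q^{2n})\big(1+2q^{2n-1}\cos2\pi\xi+q^{4n-2}\big). \tag{3}$$
As a function of $\cos2\pi\xi$, it is positive and has positive derivative. So its only critical points are a nondegenerate maximum at $0$ and a nondegenerate minimum at $\frac12$.

If $\Lambda$ has an orthogonal basis, then $\theta_t$ is a product of two such functions in separate variables. It has one maximum, two saddles and one minimum, all nondegenerate, and Theorem 1 holds.

*In §§3–6 we assume that $\Lambda$ has no orthogonal basis.*

## 3. The function $W$

Fix $t>0$ and $x_0\in\mathbb R^2$. For $x\in\mathbb R^2$ and $n\ge0$, define a positive vector $Y_n(x)\in\mathbb R^4$ and a number $V(x)\geq 0$ by
$$Y_{n,h}(x)=\frac{\theta_{2^nt}(x+h)}{\theta_{2^nt}(x_0+h)}\quad(h\in H),\qquad V=\sum_{h\in H}(Y_{1,h}-Y_{1,0})^2 .$$
Thus $Y_n(x_0)=\mathbf 1=(1,1,1,1)$. Powers of vectors and inequalities between vectors are taken entrywise.

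**Lemma 2.** *There are weights $w_h>0$ with $\sum_hw_h=1$, and a number $\delta>0$, such that*
$$W:=\sum_{h\in H}w_hY_{0,h}\ \ge\ 1+\delta V\qquad\text{on }\mathbb R^2 .$$
*We have $W(x_0)=1$ and $\nabla W(x_0)=0$. If $x_0$ is a half-period, then also $D^2W(x_0)=0$.*

*Proof.* Taking $a=h$ in (2) gives $4\theta_{2s}(x+h)^2=X_s(h)\cdot X_s(x)$, and $X_s(h)$ has positive entries. Hence
$$Y_{n+1}^2=P_nY_n \tag{4}$$
for a constant $4\times4$ matrix $P_n$ with positive entries. Evaluation at $x_0$ shows that each row of $P_n$ sums to $1$.

Put $Z_n=Y_n^{2^n}$. Jensen's inequality gives
$$Z_{n+1}=(P_nY_n)^{2^n}\le P_nZ_n .$$
For $n=1$ the gap in entry $h$ is a variance:
$$\tfrac12\sum_{g,g'\in H}P_1(h,g)P_1(h,g')\,(Y_{1,g}-Y_{1,g'})^2\ \ge\ \delta V,$$
where $\delta$ is the square of the least entry of $P_1$. Iterating, we get
$$P_n\cdots P_0\,Y_0\ \ge\ Z_{n+1}+\delta V\mathbf 1\qquad(n\ge1). \tag{5}$$

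The Fourier series shows that $\theta_s-1$ and its derivatives decay exponentially as $s\to\infty$. Therefore $Z_n\to\mathbf1$ and $2^nD^2Y_n\to0$.

Let $w$ be a limit point of the first rows of the matrices $P_n\cdots P_0$. It is a convex combination of the rows of $P_0$, so its entries are positive and sum to $1$. Passing to the limit in (5) gives $W\ge1+\delta V$. Since $W(x_0)=1$, the point $x_0$ minimizes $W$, and $\nabla W(x_0)=0$.

If $x_0$ is a half-period, every $Y_{n,h}$ has zero gradient there. For $v\in\mathbb R^2$, equation (4) then gives $2\,\partial_v^2Y_{n+1}(x_0)=P_n\,\partial_v^2Y_n(x_0)$. Hence
$$P_n\cdots P_0\,\partial_v^2Y_0(x_0)=2^{n+1}\partial_v^2Y_{n+1}(x_0)\longrightarrow0,$$
and $\partial_v^2W(x_0)=0$. ∎

## 4. A criterion for being a squared modulus

Fix $s>0$ and write
$$X=X_s,\qquad \vartheta=\theta_{2s},\qquad L=\Lambda+8\pi is\Lambda^* .$$
Note that $L\cap\mathbb R^2=\Lambda$. By (1), the zeros of $\vartheta$ define a divisor $C$ in the complex torus $\mathbb C^2/L$. We write $y\in C$ when $\vartheta(y)=0$.

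Lemmas 3 and 4 belong to the classical theory of Kummer's quartic surface, which is the image of $X$ in projective space [3, 5]. We include their proofs.

**Lemma 3.** *Let $u\in\mathbb C^2\setminus L$ and $v\in\mathbb C^2\setminus\{0\}$. Each of the functions $\vartheta(\cdot-u)$ and $\partial_v\vartheta$ has a finite, nonempty set of zeros on the curve $C$.*

*Proof.* In a basis of $\Lambda$, the function $\vartheta$ is Riemann's theta function. So $C$ defines a principal polarization, whose Hermitian form is a positive multiple of the standard one on $\mathbb C^2$. In particular, $C$ has self-intersection $2$ and is preserved by no nonzero translation of $\mathbb C^2/L$. By the classification of principally polarized abelian surfaces ([10, Satz 2], [3, Corollary 11.8.2]), there are two possibilities:

- $C$ is a smooth connected curve of genus $2$.
- There are orthogonal complex lines $\ell_1,\ell_2$ through $0$ with $L=(L\cap\ell_1)\oplus(L\cap\ell_2)$, and $C$ consists of one translate of each elliptic curve $\ell_j/(L\cap\ell_j)$.

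Suppose the second holds. Complex conjugation preserves $L$ and $C$, so it permutes $\ell_1,\ell_2$. Write any $\omega\in\Lambda$ as $\omega_1+\omega_2$ with $\omega_j\in L\cap\ell_j$. If conjugation swaps the lines, then $\omega_2=\bar\omega_1$, so every $\omega\in\Lambda$ equals $2\operatorname{Re}\omega_1\in2\Lambda$, which is absurd. If it preserves each line, then the $\omega_j$ are real. Thus $\Lambda=(\Lambda\cap\ell_1)\oplus(\Lambda\cap\ell_2)$ has an orthogonal basis, which we have excluded.

So $C$ is a smooth connected curve of genus $2$. Both functions restrict to holomorphic sections of line bundles of degree $C\cdot C=2$ on $C$. It remains to see that neither section is identically zero. For the first, this would mean $C-u=C$. For the second, $v$ would be a nowhere vanishing tangent field on a surface of genus $2$. ∎

We say that $c\in\mathbb C^4$ *annihilates* $c'$ if $c\cdot c'=0$.

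**Lemma 4.** *Let $x_0\in\mathbb R^2$.*

(a) *$X$ never vanishes. If $X(a)$ and $X(b)$ are proportional, then $a\equiv\pm b\pmod L$.*

(b) *If $x_0$ is not a half-period, the vectors $X,\partial_1X,\partial_2X$ at $x_0$ are linearly independent, and some $X(a)$ annihilates all three.*

(c) *If $x_0$ is a half-period, the vectors $X,\partial_1^2X,\partial_1\partial_2X,\partial_2^2X$ at $x_0$ are linearly independent. For each $v\ne0$, some $X(a)$ annihilates the three independent vectors $X,\partial_v\partial_1X,\partial_v\partial_2X$ at $x_0$.*

*Proof.* (a) The right side of (2) is not identically zero in $z$, so $X(a)\ne0$. For $y\in C$, formula (2) gives $X(y+a)\cdot X(a)=0$. If $X(b)$ is proportional to $X(a)$, it follows that
$$4\,\vartheta(y+a+b)\,\vartheta(y+a-b)=X(y+a)\cdot X(b)=0\qquad\text{for all }y\in C .$$
By Lemma 3, $a+b\in L$ or $a-b\in L$.

For (b) and (c), write (2) as
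$$X(y-x_0)\cdot X(x_0+u)=4\,\vartheta(y+u)\,\vartheta(y-2x_0-u).$$
Take $y\in C$ and expand at $u=0$. We find that $X(y-x_0)$ annihilates $X(x_0)$, and that
$$X(y-x_0)\cdot\partial_vX(x_0)=4\,\partial_v\vartheta(y)\,\vartheta(y-2x_0). \tag{6}$$
If $2x_0\in\Lambda$, we also find
$$X(y-x_0)\cdot\partial_v\partial_{v'}X(x_0)=-8\,\partial_v\vartheta(y)\,\partial_{v'}\vartheta(y). \tag{7}$$

(b) A linear dependence would read $\partial_vX(x_0)=\lambda X(x_0)$ with $v\in\mathbb C^2\setminus\{0\}$. The right side of (6) would then vanish on all of $C$, contrary to Lemma 3. Next, Lemma 3 provides $y\in C$ with $\vartheta(y-2x_0)=0$. By (6), $a=y-x_0$ has the required property.

(c) Binary quadratic forms factor over $\mathbb C$. So a linear dependence would read $\partial_v\partial_{v'}X(x_0)=\lambda X(x_0)$ with $v,v'\ne0$. The right side of (7) would then vanish on all of $C$, contrary to Lemma 3. Next, given $v$, Lemma 3 provides $y\in C$ with $\partial_v\vartheta(y)=0$. By (7), $a=y-x_0$ has the required property. ∎

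**Lemma 5.** *Let $c\in\mathbb R^4$ satisfy $\prod_{h\in H}c_h<0$. Suppose that $F=c\cdot X$ vanishes at an exceptional critical point $x_0\in\mathbb R^2$ of $F$. Then there are $a\in\mathbb C^2$ and $\kappa\in\mathbb R$ such that*
$$F(x)=\kappa\,|\vartheta(x+a)|^2\qquad\text{for all }x\in\mathbb R^2 .$$

*Proof.* If $x_0$ is not a half-period, $c$ annihilates the three vectors in Lemma 4(b). Otherwise it annihilates the three vectors in Lemma 4(c), where $v\neq0$ is chosen in the kernel of $D^2F(x_0)$. The annihilator of three independent vectors in $\mathbb C^4$ is a line. Hence $c=\lambda X(a)$ for some $a\in\mathbb C^2$ and $\lambda\neq0$.

Since $c$ is real, $X(\bar a)=\overline{X(a)}$ is proportional to $X(a)$. By Lemma 4(a), $\bar a\equiv\pm a\pmod L$.

Suppose that $\bar a\equiv a$. Then $a=r+4\pi isk$ with $r\in\mathbb R^2$ and $k\in\Lambda^*$. By (1),
$$c_h=\lambda'\,e^{-2\pi i\,k\cdot h}\,\theta_s(r+h)$$
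with $\lambda'$ independent of $h$. Taking $h=0$ shows that $\lambda'$ is real. The character $h\mapsto e^{-2\pi ik\cdot h}=\pm1$ of $H\cong(\mathbb Z/2)^2$ takes the value $-1$ twice or not at all. So $\prod_hc_h>0$, a contradiction.

Therefore $a+\bar a\in L\cap\mathbb R^2=\Lambda$. For real $x$ this gives $\vartheta(x-a)=\vartheta(x+\bar a)=\overline{\vartheta(x+a)}$. By (2), $F(x)=4\lambda|\vartheta(x+a)|^2$, and $\lambda$ is real because $F$ is. ∎

## 5. The classification

**Proposition 6.** *Let $x_0$ be an exceptional critical point of $\theta_t$. Then the global minima of $\theta_t$ on $E$ are exactly $\pm x_0$. Moreover:*

- *if $x_0\notin H$, then $D^2\theta_t(x_0)$ is positive definite;*
- *if $x_0\in H$, then $D^2\theta_t(x_0)$ has a positive eigenvalue, and $\partial_v^4\theta_t(x_0)>0$ for every $v\ne0$ in its kernel.*

*Proof.* By part 1 of Theorem 1, $x_0\notin\Lambda$. Take $W$ from Lemma 2 and put
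$$F=\frac{\theta_t}{\theta_t(x_0)}-W=\sum_{h\ne0}w_h\,(Y_{0,0}-Y_{0,h}).$$
Then $F=c\cdot X_t$, with $c_0>0$ and $c_h<0$ for the three nonzero $h$. By Lemma 2, $F(x_0)=0$ and $\nabla F(x_0)=0$. If $x_0\in H$, then also $D^2F(x_0)=D^2\theta_t(x_0)/\theta_t(x_0)$, which is singular. So Lemma 5 applies, and $F(x)=\kappa|\theta_{2t}(x+a)|^2$.

We find the sign of $\kappa$ by evaluating at $0$. The computation is a special case of an argument of Regev and Stephens-Davidowitz [9, Theorem 2.1]. For $h\in\frac12\Lambda\setminus\Lambda$, put $z_\pm=(x_0\pm h)/2$. By (2),
$$8\big(\theta_t(0)\theta_t(x_0+h)-\theta_t(x_0)\theta_t(h)\big)=\big|X_{t/2}(z_+)-X_{t/2}(z_-)\big|^2 .$$
The right side is positive by Lemma 4(a), because neither $z_++z_-=x_0$ nor $z_+-z_-=h$ lies in $\Lambda$. This says that $Y_{0,0}(0)>Y_{0,h}(0)$. Hence $F(0)>0$ and $\kappa>0$. We have proved the key inequality
$$\boxed{\ \frac{\theta_t(x)}{\theta_t(x_0)}=W(x)+\kappa\,|\theta_{2t}(x+a)|^2\ \ge\ 1+\delta V(x)\qquad(x\in\mathbb R^2).\ } \tag{8}$$

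Now $V(x)=0$ only if $X_{2t}(x)$ is proportional to $X_{2t}(x_0)$. By Lemma 4(a), this forces $x=\pm x_0$ in $E$. So the global minima are exactly $\pm x_0$.

Let $v\in\mathbb R^2\setminus\{0\}$. Put $j=1$ if $x_0\notin H$, and $j=2$ if $x_0\in H$. By Lemma 4(b) and (c), $\partial_v^jX_{2t}(x_0)$ is not a multiple of $X_{2t}(x_0)$. In other words, the entries of $\partial_v^jY_1(x_0)$ are not all equal. By (8), there is $\gamma>0$ such that
$$\theta_t(x_0+rv)-\theta_t(x_0)\ge\gamma\,r^{2j}\qquad\text{for small real }r .$$
For $j=1$ this gives $\partial_v^2\theta_t(x_0)>0$. For $j=2$ the left side is even in $r$, so $\partial_v^2\theta_t(x_0)=0$ implies $\partial_v^4\theta_t(x_0)>0$.

Finally, suppose that $x_0\in H$ and $D^2\theta_t(x_0)=0$. Then $c\ne0$ annihilates the four independent vectors of Lemma 4(c), which is impossible. So the Hessian is nonzero. Being positive semidefinite, it has a positive eigenvalue. ∎

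**Proof of Theorem 1, apart from the location of $x_0$.** By Proposition 6, there is at most one pair $\pm x_0$ of critical points outside $H$, and such points are nondegenerate global minima. So there are four or six critical points.

By the same proposition, a degenerate critical point is a minimum, and hence has index $+1$. Thus nondegenerate saddles have index $-1$, and all other critical points have index $+1$. Since $\chi(E)=0$, the Poincaré–Hopf theorem shows that exactly half of the critical points are nondegenerate saddles.

If there are six critical points, then $0$ and $\pm x_0$ are extrema, so the three saddles are the nonzero half-periods. If there are four, then two nonzero half-periods are saddles, and the global minimum must be attained at the third. Its Hessian is either positive definite or, by Proposition 6, singular with a positive eigenvalue. ∎

## 6. The location of the minima

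The following argument is that of [4, Lemma 4.4].

Let $\tau=\alpha+i\beta$ with $0\le\alpha\le\frac12$ and $|\tau|\ge1$. Since $\Lambda$ has no orthogonal basis, $\alpha>0$. Suppose that $k\in\Lambda^*$ has inner product $m$ with $\tau$ and $n$ with $1$. Then
$$t|k|^2=t_1m^2+t_2n^2+t_3(m-n)^2,\qquad (t_1,t_2,t_3)=\frac t{\beta^2}\big(1-\alpha,\ |\tau|^2-\alpha,\ \alpha\big),$$
and all the $t_j$ are positive. Put $g_j=f_{t_j}$, with $f_s$ as in (3). When three Fourier series are multiplied and integrated, only the frequency triples $(-m,n,m-n)$ survive. Hence
$$I(\xi_1,\xi_2,\xi_3):=\int_0^1\prod_{j=1}^3g_j(\xi-\xi_j)\,d\xi=\theta_t\big((\xi_3-\xi_2)+(\xi_1-\xi_3)\tau\big),$$
where the last argument is read as a point of $\mathbb R^2$.

Let $x_0=\nu+\mu\tau\notin H$ be a critical point of $\theta_t$. Then $(\xi_1,\xi_2,\xi_3)=(\mu,-\nu,0)$ is critical for $I$. We claim that these three points of $\mathbb R/\mathbb Z$ lie in no closed semicircle.

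Otherwise, after a common translation and a relabelling, $\xi_3=0$ and $\xi_1,\xi_2\in[0,\frac12]$. Pairing $\xi$ with $-\xi$ gives
$$\partial_3I=\int_0^{1/2}\big(-g_3'(\xi)\big)\Big[g_1(\xi-\xi_1)g_2(\xi-\xi_2)-g_1(\xi+\xi_1)g_2(\xi+\xi_2)\Big]d\xi .$$
For $0<\xi<\frac12$, formula (3) shows that $-g_3'(\xi)>0$ and $g_j(\xi-\xi_j)\ge g_j(\xi+\xi_j)>0$. Equality holds only if $\xi_j\in\{0,\frac12\}$. Since $x_0\notin H$, this cannot happen for both $j=1$ and $j=2$. So $\partial_3I>0$, a contradiction.

The three points therefore cut the circle into three arcs, each of length strictly between $0$ and $\frac12$. Replacing $x_0$ by $-x_0$ if necessary, we may assume that $0<\mu<1-\nu<1$. The arcs have lengths $\mu$, $1-\mu-\nu$ and $\nu$. Thus $0<\mu,\nu<\frac12$ and $\mu+\nu>\frac12$. This completes the proof of Theorem 1. ∎

## 7. The transition between four and six

The quartic term in Proposition 6 also yields [4, Theorem 1.5], by the same final computation as there. For a positive definite $2\times2$ matrix $S$ and a nonzero $h\in\frac12\mathbb Z^2/\mathbb Z^2$, put
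$$\Theta_S(q)=\sum_{n\in\mathbb Z^2}e^{-4\pi^2n^TSn+2\pi i\,n\cdot q},\qquad d_h(S)=\det D^2\Theta_S(h).$$
Each $\Theta_S$ is one of the functions $\theta_t$, written in a basis of its lattice.

**Corollary 7.** *The three sets $\{d_h=0\}$ are nonempty, pairwise disjoint, real analytic embedded hypersurfaces. Near a zero of $d_h$, the function $\Theta_S$ has six critical points if $d_h(S)<0$, and four if $d_h(S)\ge0$.*

*Proof.* Let $d_h(S_0)=0$. By §2, the corresponding lattice is not rectangular. By Proposition 6, $D^2\Theta_{S_0}(h)$ has an eigenvalue $\lambda>0$ and a unit kernel vector $v$, and $\partial_v^4\Theta_{S_0}(h)>0$. The derivative of $\Theta_S$ with respect to $S$ in the direction $vv^T$ is $\partial_v^2\Theta_S$. So the derivative of $d_h$ at $S_0$ in that direction is $\lambda\,\partial_v^4\Theta_{S_0}(h)>0$, and the analytic implicit function theorem applies.

By Theorem 1, the other two nonzero half-periods are nondegenerate saddles at $S_0$, and hence for all nearby $S$. This gives disjointness and, by Theorem 1 again, the count.

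Finally, $d_{Uh}(USU^T)=d_h(S)$ for $U\in GL_2(\mathbb Z)$, and this group permutes the three points $h$ transitively. When $S$ is the identity matrix, both signs occur among the three numbers $d_h(S)$. So each $d_h$ takes both signs on the connected cone of positive definite matrices, and has a zero. ∎
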